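\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{\itshape Knot surgery and instanton counts in rank $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

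\subsection{Background}

In \cite{K}, Kronheimer constructed the Donaldson invariants for
bundles of rank $N\ge 2$ that had been anticipated by Mari\~no and
Moore \cite{MM}. The simplest is an integer $q^{w}(X)$, which counts
the points of a zero-dimensional moduli space of instantons with
determinant $w$. Here $X$ is a closed, connected, oriented
$4$-manifold with $b^{+}\ge 2$. The main calculation of \cite{K}
determines how this integer changes under the knot surgery of
Fintushel and Stern \cite{FS}. We give a shorter proof of that
formula, which also covers the cases left open there.

To describe the surgery, let $T=S^{1}\times S^{1}$ be a torus in $X$
with tubular neighborhood $T\times D^{2}$, and let $X^{o}$ be the
closure of the complement of this neighborhood. For a knot
$K\subset S^{3}$ with exterior $M_{K}$, put $Z_{K}=S^{1}\times M_{K}$.
For the unknot $U$ we have $Z_{U}=T\times D^{2}$, with the longitude
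bounding the disk. The meridian $m$ and longitude $l$ identify
$\partial Z_{K}$ with $\partial Z_{U}=T^{3}$, and we set
\[
   X_{K}=X^{o}\cup Z_{K},\qquad\text{so that}\quad X_{U}=X .
\]
Choose $f:M_{K}\to S^{1}$ extending the projection of a collar of the
boundary onto the meridian. A line bundle $w$ on $X$ may be taken to
be pulled back from $T$ over $Z_{U}$. Pulling back by
$1\times f:Z_{K}\to T$ instead gives a line bundle on $X_{K}$, still
called $w$. Since $f$ lifts to a map $M_{K}\to M_{U}$ that is the
identity on the boundary, this is the pull-back of $w$ by a homology
equivalence $X_{K}\to X$. It is the extension used in \cite{K}.

\subsection{Summary of results}

Write $\Delta_{K}$ for the symmetrized Alexander polynomial, and
$\zeta=e^{2\pi i/N}$.

\begin{theorem}\label{thm:main}
Suppose that the degree of $w$ on $T$ is coprime to $N$. If $N$ is
odd, then
\[
   q^{w}(X_{K})=q^{w}(X)\prod_{k=1}^{N-1}\Delta_{K}(\zeta^{k}).
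\]
If $N$ is even, the same formula holds up to sign.
\end{theorem}

\begin{corollary}\label{cor:K3}
Suppose in addition that $X$ is a $K3$ surface and that $c_{1}(w)$ is
primitive, of square $2(N-1)$. Then
$q^{w}(X_{K})=\prod_{k=1}^{N-1}\Delta_{K}(\zeta^{k})$ for odd $N$, and
up to sign for even $N$.
\end{corollary}

In the corollary one can take $T$ to be an elliptic fiber, and
$c_{1}(w)$ to be dual to a section plus $N$ fibers. The argument of
\cite{K} treats the case that the degree is $1$, the rank is odd and
the product is non-zero. The cases of even rank and of vanishing
product are stated there as expectations. We know of no other proof in
general rank; for later work in rank three, see \cite{DX,DIS}.

Like Kronheimer, we stretch $X_{K}$ along $T^{3}$ and count flat
connections on $Z_{K}$. We organize the whole count around the
holonomy $u$ of such a connection along the circle factor. The
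eigenlines of $u$ classify the flat connections on $T^{3}$ and on
$Z_{K}$ at once. The linearized operator has the form $\nabla_{s}+L$,
and it satisfies
\[
   \|(\nabla_{s}+L)a\|^{2}=\|\nabla_{s}a\|^{2}+\|La\|^{2}.
\]
So its kernel lies in the centralizer of $u$, which is the same flat
bundle for all the connections. This settles regularity. The main
point is that the identity persists while $L$ is deformed to a
complex-linear operator, so that it also settles the signs.

This one deformation, followed by an excision, replaces both of the
sign arguments in \cite{K}: the passage to a cyclic cover with weighted
Sobolev spaces, which fails for even $N$, and the unknotting of $K$ by
torus surgeries. A single index calculation on $X^{o}$ replaces the
Chern--Simons invariants and spectral flows on $T^{3}$, the relative
invariants and their product law. Only finite sums of holonomy
perturbations are needed. Section~\ref{sec:vanishing} is used only
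when the product vanishes.

From \cite{K} we take only definitions. The proof of the theorem uses
the general analysis of instantons recalled in section~\ref{sec:gauge},
and Fox's formula \eqref{eq:Fox}. We do not discuss the polynomial
invariants of positive degree.

\subparagraph{Sources.}
Several ingredients come from \cite{K}. Besides the overall plan, these
are the decomposition of the adjoint bundle under $u$, the use of the
complex representations of $\Z/N$ for odd $N$, and the calculation for
$K3$, which rests on Mukai's work \cite{Mu}. Two remarks in that paper
point out the description of flat connections by line bundles on a
cyclic cover, and propose emptying the moduli space by a holonomy
perturbation in the degenerate case. Orienting moduli spaces by almost
complex structures and excision is due to Donaldson \cite{D2}.
Ruberman and Saveliev \cite{RS} separate variables in $\nabla_{s}+L$
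to find the signs of flat $SU(2)$ connections on mapping tori. The
rotation by which we carry out excision is a known device, which we
recall from \cite{Ch} as being due to Mrowka; see \cite{Up} for a
general treatment of excision.

\section{Gauge theory in rank $N$}\label{sec:gauge}

\subsection{The equations}

Fix a connection $\theta$ in $w$. Our bundles $E$ are hermitian of rank
$N$, with an isomorphism $\det E\cong w$. Connections induce $\theta$,
and gauge transformations have determinant $1$. We write
$\g=\mathfrak{su}(E)$, and $F_{A}$ for the trace-free part of the
curvature, and we call $A$ \emph{flat} if $F_{A}=0$. Put
\[
   \kappa(A)=\frac{1}{8\pi^{2}}
   \bigl(\|F_{A}^{-}\|^{2}-\|F_{A}^{+}\|^{2}\bigr),
   \qquad
   D_{A}=d_{A}^{*}\oplus d_{A}^{+}.
\]
The number $\kappa$ classifies bundles on a closed connected
$4$-manifold. It also classifies the extensions of a bundle with
connection given near the boundary of a compact one. On a closed
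manifold, for any $PU(N)$ connection,
\begin{equation}\label{eq:index}
   \ind D_{A}=4N\bigl(\kappa(A)-\kappa_{0}\bigr),\qquad
   \kappa_{0}=\frac{(N^{2}-1)(1-b_{1}+b^{+})}{4N}.
\end{equation}

Let $\Omega$ be a ball in the manifold, and let $\gamma$ be a
submersion from $S^{1}\times\Omega$ to the manifold such that each loop
$\gamma(\cdot,x)$ is based at $x$. Let $\omega$ be a smooth complex
self-dual form compactly supported in $\Omega$, and let
$\pi:\End E\to\g$ be the orthogonal projection. A \emph{perturbation}
$V$ is a finite sum of terms
$A\mapsto\pi(\omega\otimes\Hol_{\gamma}A)$. A \emph{solution} is a
connection of finite energy $\|F_{A}\|^{2}$ with
\[
   F_{A}^{+}+V(A)=0,
\]
considered up to gauge. Its \emph{linearization} is $D_{A}+DV|_{A}$.

The term $V(A)$ is bounded pointwise, independently of $A$, and it
involves only a compact part of the manifold. The derivatives of a
holonomy in directions $a_{i}$ are bounded by products of the integrals
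of the $|a_{i}|$ along the loop, and pull-back by a submersion is
bounded on Sobolev spaces. So $V$ behaves as a smooth term of order
zero. In particular $DV|_{A}:L^{2}_{1}\to L^{2}$ is compact, and
\begin{equation}\label{eq:lip}
   \|V(A+a)-V(A)\|_{L^{2}}\le C\|a\|_{L^{2}}.
\end{equation}

\subsection{Compactness and gluing}

We allow a cylindrical end, or a neck of length $2R$, whose
cross-section carries only \emph{acyclic} flat connections: those for
which the cohomology with coefficients in $\g$ vanishes. The following
facts are standard. See \cite[\S4.4]{DK} and
\cite[Chapters 3--5]{D3}, and \cite{KM,DX} for the theory in rank $N$.

\begin{itemize}
\item[(A)] Let $A_{n}$ be solutions with $\kappa(A_{n})$ bounded above,
for a convergent sequence of perturbations. A subsequence converges,
locally away from finitely many points, to a solution $A$ with
$\kappa(A)\le\lim\kappa(A_{n})$. If a neck is being stretched to
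infinite length, the limit is a pair of solutions on the two sides,
and the inequality holds for the sum of their values of $\kappa$. In
the case of equality we say that \emph{no energy is lost}.

\item[(B)] On an end, a solution converges exponentially to a flat
connection. Its linearization is Fredholm from $L^{2}_{1}$ to $L^{2}$,
and the index is additive when two ends are joined. If no energy is
lost in (A) and the manifold is fixed, then the convergence holds in
every $L^{2}_{k}$ on the whole manifold.

\item[(C)] Let $B$ and $A$ be solutions on the two sides of a neck,
with the same flat limit and with invertible linearizations. Splice
them to a connection $B\#A$ that equals this limit on the middle third
of the neck. For large $R$ the linearization at $B\#A$ has an inverse
bounded independently of $R$. There is a unique solution nearby, and
the two linearizations are joined by a short path of invertible
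operators. Conversely, if no energy is lost as $R\to\infty$, then the
two limiting solutions have the same flat limit; and if their
linearizations are invertible, the sequence eventually consists of
these glued solutions.
\end{itemize}

There is no gluing parameter in (C), because the stabilizer of an
acyclic connection is the center of $SU(N)$, which extends over either
side. The non-local term $V$ does not disturb (A), for the following
reason. Since $F^{+}_{A_{n}}$ is uniformly bounded, Uhlenbeck's gauges
converge weakly in $L^{p}_{1}$ for all $p$, hence uniformly, on compact
sets missing the bubble points. Almost every loop $\gamma(\cdot,x)$
misses those points, so $V(A_{n})\to V(A)$ in $L^{p}$ by dominated
convergence. Thus the limit solves the equation, and its singularities
are removable \cite{Uh}. Moreover $\|F^{+}\|^{2}$ converges, while
$\|F^{-}\|^{2}$ can only drop.

\subsection{The integer invariant}

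Call $V$ \emph{regular} if there are no solutions with
$\kappa<\kappa_{0}$, and those with $\kappa=\kappa_{0}$ are finite in
number and have invertible linearizations.

\begin{lemma}\label{lem:regular}
Suppose that the manifold is closed, or has an end and satisfies
$\ind D_{A}=4N(\kappa(A)-\kappa_{0})$ for a constant $\kappa_{0}$ and
all $A$ with a flat limit. If all solutions with $\kappa\le\kappa_{0}$
are irreducible, then an arbitrarily small change makes $V$ regular.
\end{lemma}

\begin{proof}
The values of $\kappa$ on solutions lie in $\kappa_{0}+\frac{1}{4N}\Z$
and are bounded below. Let $\kappa'$ be the least, and suppose
$\kappa'\le\kappa_{0}$. By (A) and (B), the solutions with
$\kappa=\kappa'$ form a compact set. The holonomies of an irreducible
connection $A$ at any point $x$ span $\End E_{x}$, by Burnside's
theorem, so the values of perturbations at $A$ are dense in $L^{2}$.
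Finitely many perturbations therefore span the cokernels over the whole
compact set.

Add a small linear combination of these to $V$. By (A), this creates no
reducible solutions with $\kappa\le\kappa_{0}$, no solutions with
$\kappa<\kappa'$, and none with $\kappa=\kappa'$ far from the compact
set. By Sard's theorem, a generic choice makes the linearization
surjective at every solution with $\kappa=\kappa'$. If
$\kappa'=\kappa_{0}$ we are done. Otherwise the index is negative, so
these solutions have disappeared, and we repeat the argument.
\end{proof}

On a closed manifold, the line bundle $\det D_{A}$ has a gauge-invariant
orientation \cite[\S5.4]{DK}. The \emph{standard} one is fixed as
follows \cite{D2,K}. At the \emph{split} connection $\theta\oplus 0$ in
$w\oplus\C^{N-1}$, the bundle $\g$ is the sum of the diagonal part
$\R^{N-1}$ and the complex bundle of strictly upper triangular
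matrices. For odd $N$ we identify $\R^{N-1}$ with $\C^{(N-1)/2}$ once
and for all, and take the complex orientation. For even $N$ a homology
orientation is needed as well. Other values of $\kappa$ are reached by
adding instantons. This is an excision in a small ball, normalized to
preserve the complex orientations on K\"ahler surfaces. An invertible
operator has a canonically trivial determinant line, so an orientation
assigns a sign to each invertible linearization.

Call a metric and a regular perturbation $V$ a \emph{good pair} if no
$tV$ with $0\le t\le1$ has a reducible solution with
$\kappa\le\kappa_{0}$. Then $q^{w}(X)$ is the sum of the signs of the
solutions with $\kappa=\kappa_{0}$.

We recall why the choice of pair is immaterial. A rank-$n$ summand
$E_{1}$ of an unperturbed solution, with $0<n<N$, makes the class
$c_{1}(E_{1})-\frac{n}{N}c_{1}(w)$ anti-self-dual. This class is
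non-zero on $T$. As $b^{+}\ge2$, a generic path of metrics therefore
avoids reducibles \cite[\S4.3]{DK}. After scaling their perturbations
to zero, we can thus join any two good pairs by a path with no
reducibles. The proof of Lemma~\ref{lem:regular}, with one parameter,
now gives a compact oriented cobordism, since the lower moduli spaces
have dimension at most $1-4N$. The same cobordism applies to the small
infinite sums of perturbations allowed in \cite{K}, so our integer is
the one defined there.

\section{Flat connections on a product}

\subsection{Eigenlines of the holonomy}

Let $Q$ be a connected manifold, and let $f:Q\to S^{1}$ be surjective
on $\pi_{1}$. Pull back $(w,\theta)$ from $T$ to $S^{1}\times Q$ by
$1\times f$. Let $p:Q'\to Q$ be the $N$-fold cyclic cover determined by
$f$, and let $\tau:H_{1}(Q)\to H_{1}(Q')$ be the transfer. For a
connection $A$ on $S^{1}\times Q$, let $u=u_{A}$ be the automorphism of
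$E$ given by holonomy along the circle factor.

\begin{lemma}\label{lem:flat}
Suppose that $H_{1}(Q)$ is torsion-free.
\begin{enumerate}
\item The gauge classes of flat connections on $S^{1}\times Q$
correspond to the elements of a coset of $\Hom(\coker\tau,U(1))$ in the
group of flat line bundles on $Q'$. They are all irreducible.
\item For flat $A$, the centralizer $\h\subset\g$ of $u$ is a parallel
bundle of abelian subalgebras. It is canonically isomorphic to the
pull-back of the flat bundle $\ker(p_{*}\R\to\R)$ on $Q$. Under this
isomorphism $u,\dots,u^{N-1}$ form a frame of $\h\otimes\C$ that does
not depend on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta:Q\to U(1)$ be the holonomy of $\theta$ along the circle
factor. If $A$ is flat, its full curvature is the scalar
$F_{\theta}/N$, so
\[
   \det u=\beta,\qquad \nabla u=\tfrac{1}{N}(\beta^{-1}d\beta)\,u .
\]
Thus $\beta^{-1/N}u$ is parallel, for any local choice of the root.
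Along a loop on which $f$ has degree one, the winding number of $\beta$
is $\pm\deg(w|_{T})$, which is coprime to $N$. The spectrum of $u$ is
therefore invariant under multiplication by $\zeta$. So the eigenvalues
are simple, and are the roots of
\[
   \lambda^{N}=(-1)^{N-1}\beta .
\]
This equation defines the cover $Q'$. Over a slice
$\{\mathrm{pt}\}\times Q$, where $\theta$ is flat, the eigenlines form a
flat line bundle $\ell$ on $Q'$, with $E=p_{*}\ell$.

Conversely, suppose $\ell$ is a flat line bundle for which
$\det p_{*}\ell$ is isomorphic to $(w,\theta)$ on the slice. Then the
mapping torus of multiplication by $\lambda$ on $p_{*}\ell$ recovers
$A$. The choice of isomorphism is absorbed by a scalar automorphism of
$\ell$. The holonomy of $\det p_{*}\ell$ is $\ell\circ\tau$, multiplied
by the sign of the permutation of the sheets. So the condition on
$\ell$ just prescribes $\ell\circ\tau$. It can be met, because
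$p_{*}\tau=N$ shows that $\tau$ is injective.

An endomorphism commuting with $u$ is a scalar on each eigenline, so it
is a function on $S^{1}\times Q'$. It is parallel when this function is
constant, and $u^{k}$ is the function $\lambda^{k}$. This gives
irreducibility and the second assertion.
\end{proof}

We apply the lemma three times. For $Q=S^{1}$, the transfer is an
isomorphism, so $T$ carries a unique flat connection. We write $\alpha$
for this connection and for its pull-backs.

For $Q=\partial M_{K}$, the cokernel of $\tau$ is $\Z/N$, generated by a
lift of $l$. So the flat connections on $T^{3}$ are the twists of
$\alpha$ by the flat line bundles with holonomy $\zeta^{j}$ along $l$.
All of them induce the same $PU(N)$ connection. They are acyclic,
because $\g\otimes\C$ is a sum of characters of $\pi_{1}(T^{3})$, and
by irreducibility none of these is trivial.

For $Q=M_{K}$, the cokernel of $\tau$ is $H_{1}(\Sigma)$, where $\Sigma$
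is the $N$-fold cyclic cover of $S^{3}$ branched along $K$. A Seifert
surface lifts to $Q'$, so $\ell$ is trivial on the lifts of $l$. Hence
every flat connection on $Z_{K}$ restricts to $\alpha$ on the boundary.
Let $\cF_{K}$ be the set of their gauge classes. Fox's formula
\cite{Fox}, \cite[Chapter 9]{Li} states that $H_{1}(\Sigma)$ is finite
exactly when $\prod\Delta_{K}(\zeta^{k})\ne0$, and that its order is
then the absolute value of this product. In that case, therefore,
\begin{equation}\label{eq:Fox}
   |\cF_{K}|=|H_{1}(\Sigma)|
   =\Bigl|\prod_{k=1}^{N-1}\Delta_{K}(\zeta^{k})\Bigr| .
\end{equation}

\subsection{The linearized equations}

Now let $Q$ be an oriented Riemannian $3$-manifold, closed or with a
cylindrical end. Give $S^{1}\times Q$ the product metric, with $s$ the
coordinate on the circle. Identify a pair $(\phi,b)$ in
$\Lambda^{0}Q\oplus\Lambda^{1}Q$ with $b-\phi\,ds$ in the domain of
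$D_{A}$, and with $(\phi,(ds\wedge b)^{+})$ in its target. Then
\begin{equation}\label{eq:L}
   D_{A}=\nabla_{s}+L_{A},\qquad
   L_{A}(\phi,b)=(d_{A}^{*}b,\ d_{A}\phi+*d_{A}b),
\end{equation}
where the self-adjoint operator $L_{A}$ acts along the slices. Write
$L_{\h}$ for the corresponding operator on $Q$ with coefficients in
$\h$. It does not depend on $A$.

\begin{lemma}\label{lem:key}
Let $A$ be flat, and let $r$ be a bounded symmetric endomorphism of the
bundle $\Lambda^{0}Q\oplus\Lambda^{1}Q$. Then $D_{A}+r$ preserves the
decomposition $\g=\h\oplus\h^{\perp}$. The $L^{2}$ kernels of $D_{A}+r$
and of its adjoint both consist of the pull-backs of the elements of
$\ker(L_{\h}+r)$.
\end{lemma}

\begin{proof}
The decomposition is parallel. The operator $\nabla_{s}$ is
skew-adjoint, and since $A$ is flat it commutes with the self-adjoint
operator $L_{A}+r$. Hence
\[
   \|(\pm\nabla_{s}+L_{A}+r)a\|^{2}
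   =\|\nabla_{s}a\|^{2}+\|(L_{A}+r)a\|^{2}.
\]
Finally, $\nabla_{s}a=0$ means that $a$ commutes with $u$ and is pulled
back from $Q$.
\end{proof}

A superscript $+$ on a manifold will mean that a cylindrical end has
been attached.

\begin{corollary}\label{cor:invertible}
For flat $A$ on $Z_{K}^{+}$, the operator $D_{A}$ is invertible on
$\h^{\perp}$. Its kernel and cokernel on $\h$ are both isomorphic to
$H^{1}(\Sigma;\R)$. In particular, $D_{A}$ is invertible when
$H_{1}(\Sigma)$ is finite.
\end{corollary}

\begin{proof}
The operator is Fredholm, and we apply the lemma with $r=0$. The kernel
of $L_{\h}$ consists of the pairs $(0,b)$ with $b$ an $L^{2}$ harmonic
form. Since $\h$ is acyclic on $\partial M_{K}$, these forms represent
$H^{1}(M_{K};\h)$, by \cite[Proposition 4.9]{APS}. By the description
of $\h$, this group is $\ker\tau^{*}=\Hom(\coker\tau,\R)$.
\end{proof}

\subsection{The degenerate case}\label{sec:vanishing}

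\begin{lemma}\label{lem:vanishing}
If $H_{1}(\Sigma)$ is infinite, there is a perturbation on $Z_{K}^{+}$
that has no solutions with $\kappa\le0$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:invertible}, there is a non-zero $\h$-valued
self-dual form $\eta$, bounded and in $L^{2}$, that is orthogonal to
the image of $d_{A}^{+}$ for every flat $A$. Choose a compactly
supported function $\chi\ge0$ with $\chi\eta\ne0$. By
Lemma~\ref{lem:flat} we can write
$\chi\eta=\sum_{k=1}^{N-1}\omega_{k}\otimes u^{k}$, with complex
self-dual forms $\omega_{k}$ that do not depend on the flat connection.
For an arbitrary connection $A$, put
\[
   V(A)=\sum_{k=1}^{N-1}\pi(\omega_{k}\otimes u_{A}^{k}).
\]
A partition of unity shows that $V$ is a perturbation in our sense, and
$V(A)=\chi\eta$ whenever $A$ is flat. We claim that $\epsilon V$ has
the required property for small $\epsilon>0$.

If not, there are solutions with $\kappa\le0$ for a sequence
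$\epsilon\to0$. They satisfy $\|F^{-}\|\le\|F^{+}\|=O(\epsilon)$. By
(A) and (B), a subsequence converges on all of $Z_{K}^{+}$ to a flat
connection $A$. In Coulomb gauge the solutions are then $A+a$, where
$a\to0$ in $L^{2}_{1}$ and
\begin{equation}\label{eq:near}
   D_{A}a+(a\wedge a)^{+}+\epsilon V(A+a)=0 .
\end{equation}
Let $a^{\perp}$ be the component of $a$ in $\h^{\perp}$. Because $\h$ is
abelian, $|a\wedge a|\le C|a||a^{\perp}|$. The invertibility of $D_{A}$
on $\h^{\perp}$ and the embedding $L^{2}_{1}\subset L^{4}$ give
\[
   \|a^{\perp}\|_{L^{2}_{1}}\le
   C\bigl(\|a\|_{L^{2}_{1}}\|a^{\perp}\|_{L^{2}_{1}}+\epsilon\bigr),
\]
so $\|a^{\perp}\|_{L^{2}_{1}}=O(\epsilon)$. Now take the inner product
of \eqref{eq:near} with $\eta$. The first term contributes nothing.
Since $[\h,\g]\subset\h^{\perp}$, the second contributes
$\langle a^{\perp}\wedge a^{\perp},\eta\rangle=O(\epsilon^{2})$. Thus
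$\langle V(A+a),\eta\rangle=O(\epsilon)$. But by \eqref{eq:lip} this
quantity tends to $\int\chi|\eta|^{2}>0$.
\end{proof}

\section{Signs of the flat connections}

\subsection{Almost complex orientations}

Let $W$ be a closed $4$-manifold with an almost complex structure $I$,
compatible with its metric and orientation. The symbol of
$d^{*}\oplus d^{+}$ is then identified with that of
$\bar\partial^{*}\oplus\bar\partial$ on $(0,1)$-forms. The $I$-linear
operators with the same symbol as $D_{A}$ form a convex set. Transporting
the complex orientation from any one of them along a straight line
gives the \emph{$I$-orientation} of $\det D_{A}$, continuously in $A$.

\begin{lemma}\label{lem:two}
Suppose that $c_{1}(W,I)=0$, and that $\g$ has an $A$-parallel complex
structure $J$. Then the $I$-orientation differs from the complex
orientation defined by $J$ by the sign $(-1)^{(\ind D_{A})/4}$.
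\end{lemma}

\begin{proof}
The line from $D_{A}$ to
$(\bar\partial^{*}\oplus\bar\partial)\otimes_{\R}\g$ consists of
$J$-linear operators. The last operator splits into the parts where
$I=J$ and $I=-J$. The two orientations agree on the first part, and on
the second they differ by the parity of its complex index. The parts
are $\bar\partial^{*}\oplus\bar\partial$ coupled to the complex bundle
$(\g,J)$ and to its conjugate. As $c_{1}(W,I)=0$, the Riemann--Roch
formula gives them the same complex index, which must be
$(\ind D_{A})/4$.
\end{proof}

\subsection{Zero-surgery}

Let $Y_{K}$ be the result of zero-surgery on $K$, and put
\[
   W_{K}=S^{1}\times Y_{K}=\bar Z_{U}\cup Z_{K},
\]
where the bar reverses orientation. We use a product metric. The map
$f$ extends to $Y_{K}$, and each $A\in\cF_{K}$ extends by $\alpha$ to a
flat connection $\hat A$ on $W_{K}$. Suppose that $H_{1}(\Sigma)$ is
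finite. Since $\h$ is acyclic on the added solid torus and on its
boundary, $H^{1}(Y_{K};\h)=H^{1}(M_{K};\h)=0$. So $D_{\hat A}$ is
invertible, by Lemma~\ref{lem:key}.

An oriented orthonormal framing of $Y_{K}$ identifies
$\Lambda^{0}\oplus\Lambda^{1}$ with the quaternions. By \eqref{eq:L},
the symbol of $L$ in the direction $e$ is left multiplication by the
imaginary quaternion $e$. It therefore commutes with right
multiplication by $i$. The latter is an almost complex structure $I$ on
$W_{K}$, with $c_{1}=0$.

\begin{proposition}\label{prop:signs}
With respect to the $I$-orientation, all the connections $\hat A$ have
the same sign. If $N$ is odd, this sign is $+1$.
\end{proposition}

\begin{proof}
Write $L=L_{\hat A}$. For a real constant $c$, define $r$ by
\[
   L+r=\tfrac12(L-ILI)+c .
\]
Since $I$ is skew-adjoint and commutes with the symbol of $L$, this $r$
is a symmetric endomorphism of $\Lambda^{0}\oplus\Lambda^{1}$. It
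depends only on $c$ and the framing. The spectrum of a self-adjoint
elliptic operator on $Y_{K}$ is discrete, so we can choose $c$ to make
$L_{\h}+r$ invertible. Then $D_{\hat A}+r$ is $I$-linear, and it is
invertible by Lemma~\ref{lem:key}. Its complex orientation is thus its
canonical one. So the sign of $\hat A$ is found by comparing the
canonical orientations at the two ends of the path
\[
   D_{\hat A}+tr,\qquad 0\le t\le1 .
\]
On $\h^{\perp}$ the whole path is invertible, by Lemma~\ref{lem:key},
and contributes $+1$. On $\h$ the path does not depend on $A$. This
proves the first assertion.

If $N$ is odd, $\h$ is the real bundle underlying the sum of the flat
complex line bundles with meridional holonomy $\zeta^{k}$, for
$1\le k\le(N-1)/2$. The path on $\h$ is linear for this complex
structure, so it too contributes $+1$.
\end{proof}

\section{The surgery formula}

\subsection{Stretching the neck}

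Take $\theta$ to be pulled back from $T$ near $Z_{K}$, and let
$\kappa_{0}$ be the constant in \eqref{eq:index}, which is the same for
$X$ and $X_{K}$. Let $B$ be a connection on $(X^{o})^{+}$ with a flat
limit. As a $PU(N)$ connection, the limit is $\alpha$. So $B$ can be
capped off by the flat connection $\alpha$ on $Z_{U}$, whose operator
is invertible by Corollary~\ref{cor:invertible}. Additivity and the
index formula on $X$ give
\[
   \ind D_{B}=4N\bigl(\kappa(B)-\kappa_{0}\bigr).
\]
Also, $B$ is irreducible because its limit is. Lemma~\ref{lem:regular}
therefore supplies a regular perturbation $V_{o}$ on $(X^{o})^{+}$. Let
$\cM$ be the finite set of its solutions with $\kappa=\kappa_{0}$ and
limit $\alpha$. This set does not depend on $K$.

On $Z_{K}^{+}$, let $V_{K}$ be zero if $H_{1}(\Sigma)$ is finite, and
the perturbation of Lemma~\ref{lem:vanishing} otherwise. Give $X_{K}$ a
metric with a neck $[-R,R]\times T^{3}$ separating the compact sets
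that the two perturbations involve, and use $V=V_{o}+V_{K}$.

\begin{proposition}\label{prop:neck}
For large $R$ this is a good pair. If $H_{1}(\Sigma)$ is infinite,
there are no solutions with $\kappa=\kappa_{0}$. If it is finite,
gluing identifies the set of these solutions with $\cM\times\cF_{K}$.
\end{proposition}

\begin{proof}
If a connection preserves a summand $E_{1}$ of rank $n$, with $0<n<N$,
then $\frac{i}{2\pi}\tr(F|_{E_{1}})$ has integral
$\deg E_{1}-\frac{n}{N}\deg w$ on each parallel copy of $T$ in the neck.
This is at least $1/N$ in absolute value, so the energy is at least a
fixed positive multiple of $R$. Solutions for $tV$ with
$\kappa\le\kappa_{0}$ have energy $8\pi^{2}\kappa+2\|F^{+}\|^{2}$,
which is bounded independently of $R$ and $t$. So they are irreducible
when $R$ is large.

Now take solutions for $V$ with $\kappa\le\kappa_{0}$ and $R\to\infty$.
By (A), a subsequence converges to solutions $B$ on $(X^{o})^{+}$ and
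$A$ on $Z_{K}^{+}$, with
\[
   \kappa(B)+\kappa(A)\le\lim\kappa\le\kappa_{0}.
\]
Since $V_{o}$ is regular, $\kappa(B)\ge\kappa_{0}$. Hence
$\kappa(A)\le0$. If $H_{1}(\Sigma)$ is infinite, this contradicts the
choice of $V_{K}$. If it is finite, then $A$ is anti-self-dual and so
must be flat. Both inequalities are then equalities, and no energy is
lost. Thus $A\in\cF_{K}$ and $B\in\cM$. All such pairs have invertible
linearizations and limit $\alpha$, so (C) completes the proof.
\end{proof}

This proves Theorem~\ref{thm:main} when the product is zero. From now
on $H_{1}(\Sigma)$ is finite.

\subsection{Excision}

Give $W_{K}$ and $W_{U}$ necks of length $2R$ as well. We use the
$I$-orientations on these two manifolds, and the standard orientations
on $X_{K}$ and $X$. Note that $\cF_{U}=\{\alpha\}$.

\begin{lemma}\label{lem:excision}
For large $R$ there is a sign $\delta$ such that, for all $B\in\cM$ and
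$A\in\cF_{K}$,
\[
   \sgn_{X_{K}}(B\#A)\,\sgn_{W_{U}}(\hat\alpha)
   =\delta\,\sgn_{X}(B\#\alpha)\,\sgn_{W_{K}}(\hat A).
\]
If $N$ is odd, then $\delta=+1$.
\end{lemma}

\begin{proof}
The manifolds $X_{K}\sqcup W_{U}$ and $X\sqcup W_{K}$ arise from the
two ways of joining the pieces $X^{o},\bar Z_{U}$ to the pieces
$Z_{K},Z_{U}$ by a pair of necks. A connection on the first manifold
that is the same on the middle thirds of the two necks determines a
connection on the second. Let $D$ and $D'$ be their linearizations.

Over the middle thirds, a section is a pair $(a_{1},a_{2})$ of sections
of one bundle. Rotate this pair through an angle that increases along
the neck from $0$ to $\pi/2$, with derivative $O(1/R)$. At the far end
the result is $(-a_{2},a_{1})$. So the rotation extends, by $\pm1$ on
the four pieces, to an $L^{2}$ isometry $\Phi$ from sections on the
first manifold to sections on the second. The difference
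$\Phi^{-1}D'\Phi-D$ has order zero, is supported in the necks, and has
norm $O(1/R)$. The straight line from $D$ to $\Phi^{-1}D'\Phi$
identifies orientations of $\det D$ with orientations of $\det D'$. Let
$\delta$ be the sign by which our chosen orientations then differ.

Once the bundles are fixed, the connections in question form an affine
space, on which $\delta$ is constant by continuity. The bundles are the
same for all pairs $(B,A)$, because $\kappa(B)=\kappa_{0}$ and
$\kappa(A)=0$. For the connection $(B\#A)\sqcup\hat\alpha$, the inverse
of $D$ is bounded independently of $R$, by (C). So for large $R$ the
line consists of invertible operators, and it matches the canonical
orientations. This proves the formula.

Now let $N$ be odd. The addition of an instanton takes place in a ball
in $X^{o}$, where $\Phi$ is the identity and the line of operators is
constant. It can therefore be applied to the whole line at once, and it
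leaves $\delta$ unchanged. So we may calculate $\delta$ using the split
connection in $w\oplus\C^{N-1}$ on all four manifolds. There $\g$ is a
complex bundle and $D$, $D'$ and $\Phi$ are complex-linear, so the line
matches the complex orientations. On $X_{K}$ and $X$ these are the
standard orientations, by definition. On $W_{K}$ and $W_{U}$ the index
is zero, so they are the $I$-orientations by Lemma~\ref{lem:two}. Hence
$\delta=+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:excision} and Proposition~\ref{prop:signs}, we have
$\sgn(B\#A)=\pm\sgn(B\#\alpha)$, where the sign is independent of $B$
and $A$ and is $+$ for odd $N$. Proposition~\ref{prop:neck}, applied to
$K$ and to $U$, gives
\[
   q^{w}(X_{K})=\sum_{B\in\cM}\sum_{A\in\cF_{K}}\sgn(B\#A)
   =\pm|\cF_{K}|\sum_{B\in\cM}\sgn(B\#\alpha)
   =\pm|\cF_{K}|\,q^{w}(X).
\]
Now use \eqref{eq:Fox}. For odd $N$ the absolute value there can be
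dropped, since the factors for $k$ and $N-k$ are complex conjugates.
\end{proof}

\subsection{The case of a $K3$ surface}

\begin{proof}[Proof of Corollary~\ref{cor:K3}]
We must show that $q^{w}(X)=\pm1$, with the sign $+$ for odd $N$. We
use the bundle chosen in \cite{K}, up to a twist. There is a complex
structure on $X$ for which $w$ is an ample generator $H$ of the Picard
group. Such an $H$ is globally generated, and $h^{0}(H)=N+1$; see
\cite{Hu}. Take a K\"ahler metric in the class $c_{1}(H)$. No bundle of
rank less than $N$ has slope $H^{2}/N$, so there are no reducible
solutions for $V=0$. By Donaldson's theorem \cite{D1}, the solutions
correspond to the stable bundles $E$ of rank $N$ with determinant $H$.

Serre duality gives $H^{2}(\End_{0}E)=H^{0}(\End_{0}E)^{*}=0$, so all
the linearizations are surjective. In particular there are no solutions
with $\kappa<\kappa_{0}=N-1/N$. If $E$ and $E'$ both have
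$\kappa=\kappa_{0}$, then $\chi(E,E')=2N^{2}-2N\kappa_{0}=2$. By Serre
duality there is a non-zero map between them in one direction, and by
stability it is an isomorphism. This is Mukai's argument \cite{Mu}.

For existence, let $S$ be the kernel of the evaluation map
$\cO^{N+1}\to H$. Then $S^{*}$ has determinant $H$ and $c_{2}=2(N-1)$,
so $\kappa=\kappa_{0}$. A destabilizing reflexive subsheaf of $S$, of
rank $n<N$, would have determinant $H^{k}$ with $k\ge-n/N$, so $k\ge0$.
Its generic projection to $\cO^{n}$ has as determinant a non-zero
section of $H^{-k}$. So $k=0$ and the subsheaf is trivial, which
contradicts $H^{0}(S)=0$. Thus $S$ and $S^{*}$ are stable.

There is therefore just one solution, and it is positive for the
$I$-orientation. For odd $N$ this is the standard orientation, by
Lemma~\ref{lem:two}: at the split connection, \eqref{eq:index} gives
$(\ind D_{A})/4=-2N(N-1)$, which is even.
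\end{proof}

\section{Further remarks}

The proof of Theorem~\ref{thm:main} applies unchanged to a knot in any
integral homology sphere. For even $N$ we have not determined the
overall sign, which depends on the homology orientations of $X$ and
$X_{K}$. In that case $\h$ is the sum of a complex bundle and a real
line bundle with holonomy $-1$. Only this line bundle contributes to
the common sign in Proposition~\ref{prop:signs}, which is therefore the
same for all even $N$.

\begin{thebibliography}{99}

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer,
Spectral asymmetry and Riemannian geometry I,
\emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975).

\bibitem{Ch} B. Charbonneau,
\emph{Analytic aspects of periodic instantons}, Ph.D. thesis, MIT, 2004.

\bibitem{DIS} A. Daemi, N. Iida and C. Scaduto,
Rank three instantons, representations and sutures, arXiv:2402.10448.

\bibitem{DX} A. Daemi and Y. Xie,
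Sutured manifolds and polynomial invariants from higher rank bundles,
\emph{Geom. Topol.} 24 (2020); arXiv:1701.00571.

\bibitem{D1} S. K. Donaldson,
Anti self-dual Yang--Mills connections over complex algebraic surfaces
and stable vector bundles, \emph{Proc. London Math. Soc.} 50 (1985).

\bibitem{D2} S. K. Donaldson,
The orientation of Yang--Mills moduli spaces and 4-manifold topology,
\emph{J. Differential Geom.} 26 (1987).

\bibitem{D3} S. K. Donaldson,
\emph{Floer homology groups in Yang--Mills theory},
Cambridge University Press, 2002.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer,
\emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem{FS} R. Fintushel and R. J. Stern,
Knots, links, and 4-manifolds, \emph{Invent. Math.} 134 (1998).

\bibitem{Fox} R. H. Fox,
Free differential calculus III. Subgroups,
\emph{Ann. of Math.} 64 (1956).

\bibitem{Hu} D. Huybrechts,
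\emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{K} P. B. Kronheimer,
Four-manifold invariants from higher-rank bundles,
\emph{J. Differential Geom.} 70 (2005); arXiv:math/0407518.

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka,
Knot homology groups from instantons,
\emph{J. Topol.} 4 (2011); arXiv:0806.1053.

\bibitem{Li} W. B. R. Lickorish,
\emph{An introduction to knot theory}, Springer, 1997.

\bibitem{MM} M. Mari\~no and G. Moore,
The Donaldson--Witten function for gauge groups of rank larger than one,
\emph{Comm. Math. Phys.} 199 (1998).

\bibitem{Mu} S. Mukai,
Symplectic structure of the moduli space of sheaves on an abelian or
K3 surface, \emph{Invent. Math.} 77 (1984).

\bibitem{RS} D. Ruberman and N. Saveliev,
Rohlin's invariant and gauge theory II. Mapping tori,
\emph{Geom. Topol.} 8 (2004); arXiv:math/0306188.

\bibitem{Uh} K. K. Uhlenbeck,
The Chern classes of Sobolev connections,
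\emph{Comm. Math. Phys.} 101 (1985).

\bibitem{Up} M. Upmeier,
A categorified excision principle for elliptic symbol families,
arXiv:1901.10818.

\end{thebibliography}

\end{document}
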